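# The Lapointe–Lascoux–Morse determinants from one matrix product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lapointe, Lascoux and Morse computed the action of the Macdonald operators on the modified Schur functions $S_\lambda[X(t-1)/(q-1)]$ and deduced a determinantal formula for the Macdonald polynomials. We prove both results from the definitions, using one functional equation, Vandermonde's determinant and linear algebra. Macdonald's norm formula, which the original proof quotes, is obtained along the way. The same matrix product also gives the action of the creation operators.

## 1. Statements and earlier proofs

### Notation

We work over $\mathbb Q(q,t)$ in the variables $x=(x_1,\dots,x_n)$. Partitions have at most $n$ parts, are padded with zeros, and are ordered by dominance. We write $[u^r]$ for the coefficient of $u^r$.

For $I\subseteq[n]=\{1,\dots,n\}$, let $q^Ix$ be $x$ with $x_a$ replaced by $qx_a$ for each $a\in I$. Define $t^Ix$ likewise. Put $\Delta(x)=\prod_{a<b}(x_a-x_b)$. The *Macdonald operators* $M_k$ are defined by

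$$
D(z)f=\sum_{k=0}^n z^kM_kf=\sum_{I\subseteq[n]}z^{|I|}\,\frac{\Delta(t^Ix)}{\Delta(x)}\,f(q^Ix).
$$

Explicitly,

$$
\frac{\Delta(t^Ix)}{\Delta(x)}=t^{\binom{|I|}2}\prod_{a\in I,\ b\notin I}\frac{tx_a-x_b}{x_a-x_b}.
$$

Let $\gamma(y)=\sum_{r\ge0}y^r\prod_{i=1}^r\frac{1-tq^{i-1}}{1-q^i}$ be the $q$-binomial series. Comparing coefficients gives

$$
(1-y)\,\gamma(y)=(1-ty)\,\gamma(qy). \tag{1}
$$

Define $g_r$, and $S_\lambda$ for $\lambda\in\mathbb Z^n$, by

$$
\sum_{r\in\mathbb Z} g_ru^r=\prod_{a=1}^n\gamma(x_au),\qquad S_\lambda=\det(g_{\lambda_i-i+j})_{i,j=1}^n .
$$

In the notation of [LLM], $S_\lambda$ is $S_\lambda[X^{tq}]$, where $X^{tq}=X(t-1)/(q-1)$.

### The two main theorems

**Theorem A** ([LLM, Theorem 2.1]). *For every $\lambda\in\mathbb Z^n$,*

$$
D(z)S_\lambda=\det\Big(\big(1+z\,t^{n-j}q^{\lambda_i-i+j}\big)\,g_{\lambda_i-i+j}\Big)_{i,j=1}^n .
$$

The coefficient of $z^k$ on the right is a sum over sets of $k$ columns. A chosen column $j$ gets the weight $t^{n-j}$, and each entry $g_r$ in it becomes $q^rg_r=S_r[X^{tq}+X(t-1)]$. This is formula (2.5) of [LLM].

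For $\alpha\in\mathbb N^n$ put

$$
g_\alpha=\prod_jg_{\alpha_j},\qquad \theta_\alpha=\sum_jq^{\alpha_j}t^{n-j},\qquad d_\alpha(z)=\prod_j\big(1+zq^{\alpha_j}t^{n-j}\big).
$$

We recall the definition of the Macdonald polynomials. If $f$ is a symmetric polynomial with lexicographically leading term $x^\lambda$, then $\Delta M_1f$ is an alternating polynomial with leading term $\theta_\lambda\prod_jx_j^{\lambda_j+n-j}$. So $M_1$ is triangular on the symmetric polynomials of each degree, with distinct eigenvalues $\theta_\lambda$. Its eigenspaces are therefore lines. The Macdonald polynomial $P_\lambda$ is the eigenvector with leading term $x^\lambda$, and the $P_\lambda$ form a basis.

For a cell $s=(i,j)$ of $\lambda$, let $a(s)=\lambda_i-j$ and $l(s)=\lambda'_j-i$. Put

$$
c_\lambda=\prod_{s\in\lambda}\big(1-q^{a(s)}t^{l(s)+1}\big),\qquad c'_\lambda=\prod_{s\in\lambda}\big(1-q^{a(s)+1}t^{l(s)}\big),\qquad J_\lambda=c_\lambda P_\lambda .
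$$

Thus $c'_\lambda=c_{\lambda'}(t,q)$.

For a partition $\mu$ and $\alpha\in\mathbb N^n$, let $\epsilon(\mu,\alpha)=\operatorname{sgn}w$ if a permutation $w$ satisfies $\alpha_{w(i)}=\mu_i-i+w(i)$ for all $i$. There is at most one such $w$. If there is none, let $\epsilon(\mu,\alpha)=0$. Put

$$
[\lambda]_{\mu\nu}=\sum_{\alpha\sim\nu}\epsilon(\mu,\alpha)\,(\theta_\lambda-\theta_\alpha),\qquad v_\lambda=\prod_{\mu>\lambda}(\theta_\lambda-\theta_\mu),
$$

where $\alpha\sim\nu$ means that $\alpha$ runs over the distinct rearrangements of $\nu$.

**Theorem B** ([LLM, Theorem 3.1]). *For every partition $\lambda$,*

$$
J_\lambda=\frac{c'_\lambda}{v_\lambda}\,N_\lambda,\qquad
N_\lambda=\det\begin{pmatrix}S_\lambda&\cdots&S_\mu&\cdots\\ \vdots&&\vdots\\ [\lambda]_{\lambda\nu}&\cdots&[\lambda]_{\mu\nu}&\cdots\\ \vdots&&\vdots\end{pmatrix}.
$$

*The columns are indexed by the partitions $\mu\ge\lambda$, in an order extending dominance. The rows after the first are indexed by the partitions $\nu>\lambda$, in the same order.*

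### Earlier proofs

The proof of Theorem A in [LLM] rewrites $M_k$ in divided differences. It then uses an identity derived from Newton interpolation, a Laplace expansion, skew Schur expansions, a pair of adjoint Schur bases for the Grassmannian, and a signed reordering of columns.

The shortest route I know from the literature goes through Macdonald's kernel identity

$$
D_x(z)\Pi=D_y(z)\Pi,\qquad \Pi=\prod_{a,b}\gamma(x_ay_b).
$$

A remark in [LLM, §2] points to this connection. Macdonald [M, VI.3] proves the identity by reducing to $q=t$ and using the Cauchy identity for Schur functions. Kajihara and Noumi [KaN, §1] obtain the underlying rational identity by applying shift operators to Cauchy's determinant. To reach Theorem A, one must then expand $D_y(z)$ and extract a coefficient in $y$.

The passage from Theorem A to an eigenvector is the linear algebra of [LLM, §3], put in general form in [DLM, §3]. For the constant in Theorem B, [LLM, (3.15)] quotes Macdonald's norm formula [M, VI (6.19)]. Macdonald proves that formula together with the Pieri rules and the evaluation formula.

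### What is new

The theorems are known. The proof below simplifies them in two places.

1. **Theorem A follows from inspecting the columns of one matrix product** (§2). None of the machinery of [LLM] is needed. Compared with the kernel route, there is no second alphabet, no Cauchy identity or determinant, and no passage from a kernel back to a basis.
2. **The constant in Theorem B follows from the same matrix**, by rearranging equation (1). This removes the dependence on the norm formula, and with it on scalar products, Pieri rules and evaluations. Even the commutativity of the $M_k$ is not used.

Sections 2 and 3 contain the complete proof and quote no theorem about Macdonald polynomials. Sections 4 and 5 derive the remaining theorems of [LLM].

Several ingredients are borrowed. The matrix $E$ below comes from the classical proof of the Jacobi–Trudi identity [M, I.3]. That $q$-shifts act on $S_\lambda$ like $t$-shifts is observed in [LLM, (2.9)]. Summing over subsets by multilinearity also occurs in [KaN]. Step 2 of §3 is the argument of [LLM] and [DLM]. Identity (4) has a kernel form due to Kirillov and Noumi [KiN, (4.8) with $m=n$]. They combine it with the norm formula, whereas here it proves that formula.

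## 2. Proof of Theorem A

Define two $n\times n$ matrices by

$$
A(x)_{ij}=g_{\lambda_i-i+j}(x),\qquad E(x)_{ja}=[u^{n-j}]\prod_{b\ne a}(1-x_bu).
$$

Then $\det A=S_\lambda$ and $\det E=\Delta$. To see the latter, multiply $E$ on the left by the Vandermonde matrix $V=(x_c^{\,j-1})_{c,j}$. The product has entries $\prod_{b\ne a}(x_c-x_b)$, so it is diagonal, with determinant $\Delta\det V$.

For any $n$-tuples $y$ and $w$, the rule for multiplying power series gives

$$
\big(A(y)E(w)\big)_{ia}=[u^{\lambda_i+n-i}]\ \gamma(y_au)\prod_{b\ne a}(1-w_bu)\,\gamma(y_bu). \tag{2}
$$

Apply this to $C_I=A(q^Ix)E(t^Ix)$. By (1), the factor indexed by $b$ in (2) is the same whether or not $b\in I$. So **column $a$ of $C_I$ depends only on whether $a\in I$.** Multilinearity in the columns now gives

$$
\Delta\cdot D(z)S_\lambda=\sum_Iz^{|I|}\det C_I=\det\big(A(x)E(x)+zA(qx)E(tx)\big). \tag{3}
$$

By homogeneity, $A(qx)_{ij}=q^{\lambda_i-i+j}A(x)_{ij}$ and $E(tx)_{ja}=t^{n-j}E(x)_{ja}$. Hence the last matrix in (3) is the matrix of Theorem A multiplied by $E(x)$. Cancelling $\det E=\Delta$ proves the theorem. ∎

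**Corollary.** *For every $\lambda\in\mathbb Z^n$,*

$$
D(-1)\,S_{\lambda+1^n}=x_1\cdots x_n\;D(-t)\,S_\lambda. \tag{4}
$$

*Proof.* By (1) and (2), the last matrix in (3) has entries

$$
[u^{\lambda_i+n-i}]\ \big(\gamma(x_au)+z\gamma(qx_au)\big)\prod_{b\ne a}(1-x_bu)\,\gamma(x_bu).
$$

Equation (1) can be written as $\gamma(y)-\gamma(qy)=y\,\big(\gamma(y)-t\gamma(qy)\big)$. So column $a$ for $(\lambda+1^n,\ z=-1)$ is $x_a$ times column $a$ for $(\lambda,\ z=-t)$. ∎

## 3. Proof of Theorem B

**Step 1: expansion.** Expanding the determinant of Theorem A gives

$$
D(z)S_\mu=\sum_\alpha\epsilon(\mu,\alpha)\,d_\alpha(z)\,g_\alpha. \tag{5}
$$

If $\alpha$ comes from the permutation $w$, its $r$ largest entries have sum at least

$$
\sum_{i\le r}\big(\mu_i-i+w(i)\big)\ \ge\ \sum_{i\le r}\mu_i .
$$

Unless $w$ is the identity, this inequality is strict for some $r$. Therefore

$$
D(z)S_\mu=d_\mu(z)\,g_\mu+(\text{a combination of the }g_\nu\text{ with }\nu>\mu). \tag{6}
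$$

For the same reason, $[\lambda]_{\mu\nu}=0$ unless $\nu\ge\mu$, and $[\lambda]_{\mu\mu}=\theta_\lambda-\theta_\mu$.

**Step 2: $N_\lambda$ is an eigenvector.** Take the coefficients of $z^0$ and $z^1$ in (5). Since $[\lambda]_{\lambda\lambda}=0$, we get

$$
(\theta_\lambda-M_1)S_\mu=\sum_{\nu>\lambda}[\lambda]_{\mu\nu}\,g_\nu\qquad(\mu\ge\lambda).
$$

Applying $\theta_\lambda-M_1$ to $N_\lambda$ thus turns the first row into a combination of the other rows. Hence $M_1N_\lambda=\theta_\lambda N_\lambda$, and

$$
N_\lambda/v_\lambda=b_\lambda P_\lambda
$$

for some scalar $b_\lambda$. It remains to show that $b_\lambda=c_\lambda/c'_\lambda$.

**Step 3: $b_\lambda$ as a coefficient.** The cofactor of $S_\lambda$ in $N_\lambda$ is a triangular determinant equal to $v_\lambda$. By (6) with $z=0$, it follows that $b_\lambda P_\lambda$ is $g_\lambda$ plus a combination of the $g_\nu$ with $\nu>\lambda$. By downward induction in dominance order, $g_\lambda$ is $b_\lambda P_\lambda$ plus a combination of the $P_\nu$ with $\nu>\lambda$. Substituting this in (6) shows that

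$$
\text{the coefficient of }P_\lambda\text{ in }D(z)S_\lambda\text{ is }\ d_\lambda(z)\,b_\lambda. \tag{7}
$$

**Step 4: adding a column.** The definition of $M_1$ gives $M_1(x_1\cdots x_nf)=q\,x_1\cdots x_nM_1f$. So $x_1\cdots x_nP_\mu=P_{\mu+1^n}$ for every $\mu$. Comparing coefficients of $P_{\lambda+1^n}$ in (4), by means of (7), yields

$$
b_{\lambda+1^n}=\frac{d_\lambda(-t)}{d_{\lambda+1^n}(-1)}\,b_\lambda=b_\lambda\prod_{i=1}^n\frac{1-q^{\lambda_i}t^{n-i+1}}{1-q^{\lambda_i+1}t^{n-i}}. \tag{8}
$$

The cell $(i,1)$ of $\lambda+1^n$ has arm $\lambda_i$ and leg $n-i$. The other cells have the arms and legs of the cells of $\lambda$. So $c_\lambda/c'_\lambda$ also satisfies (8).

**Step 5: dropping a zero part.** Again by definition,

$$
(M_1f)|_{x_n=0}=(tM_1+1)\,(f|_{x_n=0}),
$$

where $M_1$ on the right acts in $n-1$ variables. So if $\mu_n=0$, setting $x_n=0$ sends $P_\mu$ to $P_{(\mu_1,\dots,\mu_{n-1})}$. If $\mu_n>0$, it sends $P_\mu$ to $0$, by Step 4. Now $b_\lambda$ is the coefficient of $P_\lambda$ in $g_\lambda$, and each $g_r$ restricts to $g_r$. Hence dropping a final zero from $\lambda$ does not change $b_\lambda$. It does not change $c_\lambda/c'_\lambda$ either.

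Every partition reduces to $(0)$ by dropping final zeros and removing full first columns, and $b_{(0)}=1$. Therefore $b_\lambda=c_\lambda/c'_\lambda$. ∎

## 4. The creation operators

The matrices $C_I$ also give Theorem 4.2 of [LLM], whose original proof uses Euler–Poincaré operators and three further lemmas.

Write $x_K=\prod_{a\in K}x_a$, and let $D_K(z)$ be the operator $D(z)$ in the variables $x_a$, $a\in K$. The creation operators ([LV]; see [LLM, (4.2)]) are

$$
B_k=\sum_{|K|=k}x_K\prod_{a\in K,\ b\notin K}\frac{x_a-x_b/t}{x_a-x_b}\ D_K(-t).
$$

**Theorem C** ([LLM, Theorem 4.2 and Corollary 4.3]). *If $\lambda$ has at most $k$ parts and $k\le n$, then*

$$
B_kS_\lambda=\det\Big(\big(1-t^{k-j}q^{\lambda_i+1-i+j}\big)\,g_{\lambda_i+1-i+j}\Big)_{i,j=1}^k .
$$

*Proof.* We first put $B_k$ in the form used in [KiN]. In any finite set of variables $y$, the elementary symmetric polynomial $e_r$ satisfies

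$$
\sum_{|L|=r}y_L\prod_{a\in L,\ b\notin L}\frac{y_a-y_b/t}{y_a-y_b}=e_r(y). \tag{9}
$$

Indeed, the left side is symmetric with denominator dividing $\Delta(y)$, so it is a polynomial. It is homogeneous of degree $r$ and has degree at most one in each variable, so it is a multiple of $e_r$. Scaling $y_1,\dots,y_r$ by a factor tending to infinity shows that the multiple is $1$.

Put $\tau=t^{k-n}$. Collect the terms of $B_kf$ containing $f(q^Ix)$, and sum over $L=K\setminus I$ by applying (9) to the variables outside $I$. The coefficient of $f(q^Ix)$ is

$$
(-\tau t)^{|I|}\,x_I\;e_{k-|I|}(x_b:b\notin I)\;\frac{\Delta(t^Ix)}{\Delta(x)}.
$$

Consequently

$$
\Delta\cdot B_kS_\lambda=[s^k]\sum_I\ \prod_{a\in I}(-s\tau tx_a)\prod_{a\notin I}(1+sx_a)\ \det C_I. \tag{10}
$$

Let $F(u)=\prod_b(1-x_bu)\gamma(x_bu)$ and $f_l(y)=[u^l]\,F(u)/(1-yu)$. Then $f_l$ is a monic polynomial of degree $l$ in a new variable $y$, with coefficients in the field $\mathbb K=\mathbb Q(q,t,x)$. Put $l_i=\lambda_i+n-i$. By (1) and (2), the entry $(C_I)_{ia}$ is $f_{l_i}(tx_a)$ if $a\in I$, and $f_{l_i}(x_a)$ otherwise.

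Define a $\mathbb K$-linear operator on $\mathbb K[y]$ by $Rf(y)=y\big(f(y)-\tau tf(ty)\big)$. By multilinearity, (10) becomes

$$
\Delta\cdot B_kS_\lambda=[s^k]\det\Big(\big((1+sR)f_{l_i}\big)(x_a)\Big)_{i,a}.
$$

The next step parallels the computation for $q=t$ in [KiN, §4]. Since $Ry^r=(1-t^{k-n+1+r})\,y^{r+1}$, the operator $R$ preserves the space $W$ of polynomials of degree less than $n-k$, and is nilpotent on it. So $1+sR$ has determinant $1$ on $W$. The $f_{l_i}$ with $i>k$ form a basis of $W$, so we may delete $1+sR$ from those rows. The coefficient of $s^k$ is then the determinant with rows $Rf_{l_i}$ for $i\le k$ and $f_{l_i}$ for $i>k$.

From $f_{l+1}(y)=yf_l(y)+[u^{l+1}]F$ we get

$$
Rf_l(y)=f_{l+1}(y)-\tau f_{l+1}(ty)-(1-\tau)\,[u^{l+1}]F .
$$

The last term may be dropped: it vanishes if $k=n$, and otherwise it is a multiple of the last row $f_0=1$.

As in §2, the resulting matrix is $A'E(x)$. The first $k$ rows of $A'$ are those of the matrix in Theorem A for $\lambda+1^k$ and $z=-\tau$. The remaining rows are $(g_{j-i})_j$. Thus $A'$ is block triangular. Its upper block is the matrix of Theorem C, and its lower block is unitriangular. ∎

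## 5. The Schur and monomial versions

Corollary 3.2 and Theorem 3.3 of [LLM] transcribe Theorem B into other bases. As in [LLM], this uses Macdonald's duality [M, VI (5.1)]:

> The automorphism $g_r\mapsto e_r$ of the ring of symmetric functions sends $P_\lambda(q,t)$ to a multiple of $P_{\lambda'}(t,q)$.

This is the only theorem about Macdonald polynomials that we quote, and Theorems A, B and C do not depend on it.

First, the coefficients of the $S_\mu$ in Theorem B do not depend on $n$. Indeed, suppose $\lambda_n=0$ and $\mu\ge\lambda$. Then $\mu_n=0$, and $\epsilon(\mu,\alpha)=0$ unless $\alpha_n=0$. Passing to $n-1$ therefore divides every $[\lambda]_{\mu\nu}$ and every factor of $v_\lambda$ by $t$. So Theorem B holds in the ring of symmetric functions.

The duality sends $S_\mu$ to the Schur function $s_{\mu'}$. Comparing leading terms, it sends $N_\lambda/v_\lambda$ to $P_{\lambda'}(t,q)$. On the span of the $s_\mu$ with $\mu\le\lambda$, define linear forms by $\phi_\nu(s_\mu)=[\lambda']_{\mu'\nu'}(t,q)$. Replacing $(\lambda,q,t)$ by $(\lambda',t,q)$ gives

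$$
J_\lambda=\frac{c_\lambda}{v_{\lambda'}(t,q)}\det\begin{pmatrix}s_\mu\\ \phi_\nu(s_\mu)\end{pmatrix}_{\nu<\lambda,\ \mu\le\lambda}
=\frac{c_\lambda}{v_{\lambda'}(t,q)}\det\begin{pmatrix}m_\mu\\ \phi_\nu(m_\mu)\end{pmatrix}_{\nu<\lambda,\ \mu\le\lambda}.
$$

The second equality holds because passing from the $s_\mu$ to the monomial functions $m_\mu$ is a unitriangular column operation. These two formulas are Corollary 3.2 and Theorem 3.3 of [LLM].

It remains only to match notation. Take $n\ge|\lambda|$ and $\rho=(0,1,\dots,2n-1)$. Let $\partial$ denote antisymmetrization in $2n$ variables followed by division by $\Delta$. In [LLM] the form $\phi_\nu$ is written as

$$
\sum_{\alpha\sim\nu'}(\theta_{\lambda'}-\theta_\alpha)(t,q)\ \eta_\alpha,\qquad \eta_\alpha(f)=\partial\Big((-x)^{\rho-(0^n,\alpha)}f(x_1,\dots,x_n)\Big).
$$

So we must check that $\eta_\alpha(s_\mu)=\epsilon(\mu',\alpha)$. Under $\partial$, the factor $x_1^0x_2^1\cdots x_n^{n-1}s_\mu$ may be replaced by the monomial with exponents $(\mu_n,\mu_{n-1}+1,\dots,\mu_1+n-1)$. These exponents, followed by $(n-1+j-\mu'_j)_{j\le n}$, form a permutation of $\rho$ [M, I (1.7)], which has $|\mu|$ inversions. Also $\partial\,(-x)^\rho=1$ and $|\alpha|=|\mu|$. Hence $\eta_\alpha(s_\mu)$ vanishes unless $(j-\alpha_j)_j$ is a rearrangement of $(j-\mu'_j)_j$, and then it equals the sign of that rearrangement. This is $\epsilon(\mu',\alpha)$.
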